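\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\U{{\bf U}}\def\SU{{\bf SU}}
\def\ph{\varphi}\def\vt{\vartheta}

\begin{document}

\begin{titlepage}
\vspace*{3cm}
\centerline{\bf GRAND UNIFICATION WITHOUT THE CENTRAL}
\centerline{\bf CORRELATIONS OF HYPERCHARGE, ISOSPIN AND COLOUR}
\vskip1cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip25mm
\centerline{\bf Abstract}
The known fields represent faithfully only the $\Z_6$-quotient of
$\U(1)\times\SU(2)\times\SU(3)$. In the known anomaly free unified theories
with a simple group and no exotic chiral fermions, at least the
$\Z_3$-correlation of hypercharge and colour extends to all states. It is
proved that unification does not require this. The direct product group, and
every covering of even degree of the $\Z_6$-quotient, is the standard model
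subgroup of an anomaly free $\SU(N)$-theory whose chiral fermions are exactly
three standard generations. Multiplets with arbitrary rational hypercharges
can be prescribed. The existence proof gives no bound on $N$. On the other
hand, if the number of generations is odd and the chiral part of the defining
representation fills $\SU(5)$-multiplets, the full $\Z_6$-correlation is
forced for all $N$ and all fermion representations.
\end{titlepage}

\tableofcontents
\newpage

\section{Central Correlations in Unified Groups}

One generation $f$ of left handed fermions consists of five multiplets:
\[
\begin{array}{|c||c|c|c|c|c|}\hline
&{\bf q}&{\bf u}^*&{\bf d}^*&{\bf l}&{\bf e}^*\\\hline\hline
\hbox{hypercharge }y&1/6&-2/3&1/3&-1/2&1\\\hline
\hbox{isospin multiplet}&2&1&1&2&1\\\hline
\hbox{colour multiplet}&3&\bar3&\bar3&1&1\\\hline
\end{array}
\]
In each of them $6y$ agrees modulo 2 with twice the isospin and modulo 3 with
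the triality. The faithfully represented group is therefore
\cite{HUCK,SALL}
\[
\U(2\times3)=\frac{\U(1)\times\SU(2)\times\SU(3)}{\Z_2\times\Z_3}.
\]
Heavier states need not obey these correlations \cite{TONG}. Since
$\pi_1\U(2\times3)=\Z$, the possible compact connected gauge groups are the
$q$-fold coverings $K_q$ of $\U(2\times3)$. The colour singlets of $K_q$ have
electric charges in $\frac1q\Z$. The familiar cases are
\[
\begin{array}{ll}
K_1=\U(2\times3),&K_2=\SU(2)\times\U(3),\\
K_3=\U(2)\times\SU(3),\quad&K_6=\U(1)\times\SU(2)\times\SU(3).
\end{array}
\]

The usual explanation of the correlations is grand unification. A {\it
unification with $n_f$ generations} will mean a compact simple group, a
subgroup $K_q$, and an anomaly free representation $F$ whose restriction to
$K_q$ is $n_f$ copies of $f$ plus a real representation. Real means
orthogonal, so all additional fermions admit mass terms.

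Georgi and Glashow \cite{GG} obtain $q=1$. Fonseca \cite{FON} scanned groups
and representations of bounded size and found the observed chirality only with
branching rules that pass through $\SU(5)$. Agrawal, Nee and Reig \cite{ANR}
recently found unifications with $q=2$, starting with $\SU(12)$. They also
classified the unifications with at most two-index fermions, all of which have
$q\le2$. Larger $q$ can be obtained if the conditions above are relaxed, e.g.\
with nonsimple groups \cite{KM,ADHK}. To my knowledge no unification with
$q>2$ has been given, and it has been open whether the colour correlation
follows from unification.

\begin{theorem}
Let $q$ be even and let $Z$ be any finite dimensional representation of $K_q$.
There are an integer $N$, a faithful representation $V:K_q\to\SU(N)$
containing $Z$, and an anomaly free representation $F$ of $\SU(N)$ whose
restriction to $K_q$ is $f$ plus a real representation.
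\end{theorem}

Three copies of $F$ give three generations. For $q=6$ no central correlation
is left. The second result shows that the fractional charges cannot be
obtained by adding vectorlike pairs to an $\SU(5)$-embedding.

\begin{theorem}
Consider a unification in $\SU(N)$ with $n_f$ odd. Suppose that the defining
representation restricts to a representation of the Georgi-Glashow $\SU(5)$
plus a selfconjugate representation. Then $q=1$, and the weak mixing angle at
unification has $\sin^2\theta_W=3/8$.
\end{theorem}

Section 2 reduces the problem to an equation for characters, and section 3
proves Theorem 2. Sections 4 to 8 prove Theorem 1 by deforming a solution of
the type found in \cite{ANR}. The deformed characters solve the equation only
up to an error. Adams operations generate enough further representations to
cancel this error exactly. The commutative algebra used can be found in
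\cite{AM}.

\section{Chirality as a Character Equation}

Put $q=2\ell$ and
\[
K=K_{2\ell}=\{(w,g,u)\in\U(1)\times\SU(2)\times\U(3):\ w^\ell=\det u\}.
\]
The triplet $u$ has hypercharge $\frac16$ and the singlet $w$ has hypercharge
$\frac1{2\ell}$. Every $K_q$ is a quotient of such a group. Let
$\Omega\cong\Z_\ell$ be the central subgroup $\{(w,1,1)\}$.

On the complexified maximal torus $T$, let $u_1,u_2,u_3$ and $z^{\pm1}$ be the
eigenvalues of $u$ and $g$. Put $u_4=w^{-\ell}$ and $x_i=u_iu_4$. With the
Pati-Salam quartet ${\bf4}=u_1+u_2+u_3+u_4$ one has
$f+1={\bf4}(z+z^{-1})+\bar{\bf4}(u_4+u_4^{-1})$. Hence
\[
f-\bar f=\kappa h,\qquad
\kappa={\bf4}-\bar{\bf4}=u_4^{-1}\prod_{i=1}^3(x_i-1),\qquad
h=z+z^{-1}-u_4-u_4^{-1}.
\]

Let $W$ be the group of order 24 generated by the Weyl group and the
inversion. Write $t\sim t'$ for points in one $W$-orbit. The selfconjugate
virtual characters form a ring $R_\Z$, and $R=R_\Z\otimes\Q$ is the coordinate
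ring of $X=T/W$. The Adams operations are $(\psi^k\chi)(t)=\chi(t^k)$. Define
\[
\rho_k=\frac{\psi^k\kappa}{\kappa}
=u_4^{1-k}\prod_{i=1}^3(1+x_i+\dots+x_i^{k-1})\in R_\Z,\qquad
\vt_k\ph=\rho_k\,\psi^k\ph .
\]
Thus $\psi^k(\kappa\ph)=\kappa\,\vt_k\ph$ and
$\rho_{jk}=\rho_j\,\psi^j\rho_k$. One has $\rho_k=k^3$ on $\Omega$, and
$\rho_k(t)=0$ exactly if $x_i(t)^k=1\ne x_i(t)$ for some $i$.

The representation $V$ will be sought in the form
\begin{equation}\label{V}
V=\tfrac12(S+\kappa\ph),\qquad S,\ph\in R,\quad\ph(1)=1.
\end{equation}
The Taylor series of $V-\bar V=\kappa\ph$ at the identity starts with a
nonzero cubic term. So $\det V=1$, and the cubic trace of $V$ is not zero.
Write $F(V)$ for the restriction of a virtual representation $F$ of $\SU(N)$,
and put
\[
A_\Z=\{F(V):F=\bar F\},\qquad
B_\Z=\{\chi\in R:\ \kappa\chi=(F-\bar F)(V)\hbox{ for some }F\}.
\]
Then $B_\Z$ is an $A_\Z$-module which is stable under all $\vt_k$. The ring
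$A_\Z$ contains all $\psi^jS$. The module $B_\Z$ contains $\ph$ and, from the
antisymmetric square $\lambda^2$, the element $\frac12(S\ph-\vt_2\ph)$.

Let $P$ be a finite set of primes containing 2. Let $m_k$, $k\in P$, be
integers with
\begin{equation}\label{m}
m_k\ge8,\qquad m_2\equiv1,\quad m_k\equiv0\ (k\ne2)\pmod 8 .
\end{equation}
They will be fixed in sections 4 and 5. Put
\[
L=\sum_{k\in P}m_k\vt_k,\qquad S_\ph=\frac{L\ph+2h}{\ph},\qquad
E=S\ph-L\ph-2h.
\]
The virtual representation
$F_0=\lambda^2+\frac12\big(\psi^2-\sum m_k\psi^k\big)$ satisfies
\begin{equation}\label{F0}
(F_0-\bar F_0)(V)=\kappa\,(h+\tfrac12E).
\end{equation}
The error $E$ vanishes for
\[
\ph=1,\qquad S=S_0=\sum_{k\in P}m_k\rho_k+2h.
\]
For $P=\{2\}$ this is a solution of \cite{ANR}. The Laurent polynomial $S_0$
has nonnegative coefficients, and the common kernel of its monomials is
$\Omega$. The aim is to find a faithful representation (\ref{V}) with
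$E/4\in B_\Z$.

\section{Rigidity for an Odd Number of Generations}

In this section $V$ and $F$ are those of Theorem 2. Let $V_i$ be the Taylor
term of degree $i$ of $V$ at the identity, in logarithmic coordinates. Then
$V_1=0$. In terms of the elementary symmetric functions $c_i$ of the weights,
\[
V_2=-c_2,\qquad V_3=\tfrac12c_3,\qquad V_5=\tfrac1{24}(c_5-c_2c_3).
\]
Write $F$ as an integer polynomial in the antisymmetric powers $\lambda^j$.
These are given by
\[
\sum_j\lambda^j(V)\,x^j=(1+x)^N\exp\sum_{i\ge2}g_i(x)V_i,\qquad
g_i(x)=\sum_{k\ge1}(-1)^{k-1}k^{i-1}x^k .
\]
So each $F(V)_i$ is a polynomial in $V_2,V_3,\dots$ whose coefficients do not
depend on $V$. For even $i$, let $\beta_i$ be the coefficient of $V_iV_3$ in
$F(V)_{i+3}$. The series $g_i$ have integer coefficients and are all congruent
modulo 2. Therefore the $\beta_i$ are integers of one and the same parity.

In degree five there is a constant $\alpha$ with
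\[
(F-\bar F)(V)_5=\alpha c_5-(\alpha+\beta_2)c_2c_3 .
\]
Apply this first to the representation of $\SU(3)$ made of a triplet and $N-3$
singlets. There $F-\bar F=({\bf3}-\bar{\bf3})\chi$, where $\chi$ is an integer
polynomial in ${\bf3}+\bar{\bf3}$ and ${\bf3}\cdot\bar{\bf3}$. Anomaly freedom
gives $\chi(1)=0$. The quadratic terms of the two generators are $-2c_2$ and
$-6c_2$, and the cubic term of ${\bf3}-\bar{\bf3}$ is $c_3$. Hence
$\alpha+\beta_2$ is an even integer.

For the actual $V$ it follows that
\[
n_f(\kappa h)_5\equiv\beta_2\,c_5\pmod2
\]
in the symmetric algebra of the weight lattice. Here $(\kappa h)_5$ is the
product of the logarithms of $x_1,x_2,x_3,zu_4,z/u_4$. Each factor takes an
odd value on some coroot, so the product is nonzero modulo 2. Thus all
$\beta_i$ are odd, and $c_5\not\equiv0$.

Moreover $V_3\ne0$, by the following instance of Wu's formula. Let $p_i$ be
the power sums of the weights. Modulo 2, the substitution
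$\mu\mapsto\mu+\mu^2$ on weights defines a ring homomorphism. It takes $p_3$
to $p_3+p_4+p_5+p_6$. So $c_3=0$ would imply $c_5\equiv p_5\equiv0$.

Now let $\sigma$ belong to the Weyl group of $\SU(5)$, acting on the common
Cartan algebra, and put $V'=V\circ\sigma$. By hypothesis $V'_i=V_i$ for odd
$i$. Also $(F-\bar F)(V')=(F-\bar F)(V)$, because $f$ is a representation of
$\SU(5)$. If $i$ were the least degree with $V'_i\ne V_i$, the terms of degree
$i+3$ would give
\[
\beta_iV_3\,(V'_i-V_i)=0,
\]
which is impossible. So the weights of $V$ are invariant under the Weyl group
of $\SU(5)$. They are integral on the colour coroots, hence on all coroots of
$\SU(5)$. They are therefore weights of $\U(2\times3)$, and $q=1$. The
quadratic trace $V_2$ is proportional to that of $\SU(5)$, which gives
$\sin^2\theta_W=3/8$. This proves Theorem 2.

\section{Separation by Adams Operations}

Let $A(S)$ be the algebra generated by all $\psi^jS$, and put
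$B(\ph,S)=\sum_kA(S)\,\vt_k\ph$. The same notation, and the letter $R$, will
be used after extension of the ground field. If a parameter $s$ is present, it
is fixed by the $\psi^j$ and is included among the generators of $A(S)$.

\begin{lemma}\label{fin}
Let $Y\in R$ have nonnegative coefficients as a Laurent polynomial and a four
dimensional Newton polytope. Let the exponents of $Y'$ lie in the interior of
this polytope.

(i) If $Y'\in R\otimes\C$, then $R$ is finite over $A(Y+Y')$.

(ii) If $Y'\in R[s]$, $g\ge1$ and $S=s^gY+Y'\equiv S_0\pmod s$, then $R[s]$ is
finite over $A(S)$.
\end{lemma}

\begin{proof}
Take any valuation of the function field of $T$, with $s$ adjoined in case
(ii), which is trivial on the constants and at most 1 on the subalgebra. Let
$\gamma\ge1$ be the largest value of a monomial of $Y$. It suffices to show
$\gamma=1$, since then all monomials have value 1 and the extension is
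integral.

Suppose $\gamma>1$. Divide $\psi^jY$ by the $j$-th power of a largest
monomial. The residue is $\sum n_i\zeta_i^j$ with $n_i>0$ and $\zeta_i\ne0$.
By Vandermonde's determinant it is nonzero for infinitely many $j$, and for
those $|\psi^jY|=\gamma^j$. On the other hand
$|\psi^jY'|\le\gamma^{\epsilon j}$ with a rational $\epsilon$ between 0 and 1.
In case (i) this is a contradiction.

In case (ii) it gives $|s|^g\le\gamma^{-(1-\epsilon)j}$ for infinitely many
$j$. So $|s|\gamma^i\le1$ for all $i$, and $|\psi^j(S-S_0)|\le1$ for all $j$.
Then $|\psi^jS_0|\le1$ for all $j$. The argument of case (i), applied to
$S_0$, gives $\gamma=1$.
\end{proof}

In both cases the subalgebra is finitely generated, by the Artin-Tate lemma.

A {\it test} $\partial$ is either a pair of distinct points of $X$ or a point
with a nonzero Zariski tangent vector. It acts on functions by the difference
of the values or by the derivative. The {\it conductor} of a finite extension
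is the largest ideal of the big ring that lies in the small ring. Nakayama's
lemma gives the usual criterion for a closed immersion:
\begin{quote}
(C) If no test at a point annihilates the small ring, the conductor does not
vanish at that point.
\end{quote}

The tests are parametrized by finitely many varieties. Fix $\nu$ exceeding
their dimensions by at least 2. Fix a set $P$ of at least $2\nu+51$ primes
which contains 2, 3 and two primes not dividing $\ell$. Let $P'$ be the set of
products of one or two members of $P$, squares included.

\begin{lemma}\label{sep}
There is a finite group $\Sigma=\{t:t^M=1\}\supset\Omega$, independent of the
$m_k$, with the following property. Let $I_n\subset R$ be the ideal of
functions vanishing to order $n$ on $\Sigma$. Each $I_n$ contains a finite
dimensional subspace $H_n$ such that, over any algebraically closed field of
characteristic zero, for every $\chi\in R$ and every test $\partial$ at a
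point $t\notin\Sigma$, each of the following conditions confines $\eta\in H_n$
to a set of codimension at least $\nu$. Here $\ph=\chi+\eta$.

(i) $\partial\psi^e\ph=0$ for all $e\in P'$.

(ii) $(\vt_e\ph)(t)=0$ for all $e\in P'$.

(iii) For all $j\in P$, the function $\psi^j\ph$ is nonzero at the points of
$\partial$, and $\partial\psi^jS_\ph=0$.
\end{lemma}

\begin{proof}
Call $t$ ordinary if, for every $t'\not\sim t$, one can delete at most 50
primes from $P$ so that any two distinct remaining primes $j,k$ satisfy:
\begin{itemize}
\item[(a)] $\rho_{jk}(t)\ne0$;
\item[(b)] $t^{jk}$ and $t$ have the same stabilizer in $W$;
\item[(c)] $t^{jk}\not\sim t^e$ for $e\in P'\setminus\{jk\}$, and
$t^{jk}\not\sim t'^e$ for $e\in P'$.
\end{itemize}

Every $t$ of infinite order is ordinary. For (a), delete one prime divisor of
the order of each $x_i(t)$ that is a nontrivial root of unity. For (b), do the
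same for each $\sigma t/t$ with $\sigma\in W$. This removes at most $3+23$
primes. For (c), note that $t^a\sim t^b$ with $a,b>0$ implies
$t^{a^{24}}=t^{b^{24}}$, hence $a=b$. Consequently all relations
$t^a\sim t'^b$ have the same ratio $a/b$. If this ratio is 1, delete one prime
divisor of the order of each torsion element $t/\sigma t'$, at most 24 primes
in all. If its reduced numerator exceeds 1, delete a prime divisor of the
numerator. In the remaining case $e$ would be a proper multiple of $jk$, and
$P'$ contains none.

The points that are not ordinary form a constructible set defined over $\Q$.
It is countable over $\C$, hence finite. Choose $\Sigma$ to contain this set
and $\Omega$. For $t\notin\Sigma$, deleting one further prime ensures
$t^{jk}\notin\Sigma$. There remain $2\nu$ distinct primes
$j_1,k_1,\dots,j_\nu,k_\nu$. Call the points $t^{j_ik_i}$ the pivots. By (b),
the power map on $X$ is a local isomorphism from $t$ to each pivot. By (c), a
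pivot differs from all other points at which $\ph$ is evaluated.

Let $H_n$ be spanned by generators of $I_n$ times polynomials of bounded
degree in generators of $R$. For a large bound, $H_n$ interpolates arbitrary
values and first derivatives at any $2|P'|$ points outside $\Sigma$. Keep the
equations with $e=j_ik_i$ in (i) and (ii), and those with $j=j_i$ in (iii).
Fix the first order data of $\ph$ at all points involved except the pivots.
Then the $i$-th equation involves only the $i$-th pivot and is affine in the
data there. It is nonconstant by (a) and (b). In case (iii) the relevant
coefficient is $m_{k_i}\rho_{k_i}(t^{j_i})/\ph(t^{j_i})\ne0$. So the $\nu$
equations are independent.
\end{proof}

By the dimension count of Whitney's embedding theorem, a generic $\eta$
satisfies none of (i), (ii), (iii) for any such test. This stays true if
$\chi$ depends algebraically on one further parameter.

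\section{Expansions at the Elements of Finite Order}

The class of a function modulo $I_n$ will be called its {\it jet}. Let
$\ph_i(\tau)$ be the Taylor term of degree $i$ at $\tau\in\Sigma$, in
logarithmic coordinates. Then
\[
R/I_n=\bigoplus_{i<n}G_i ,
\]
where $G_i$ consists of the $W$-invariant families of homogeneous polynomials
of degree $i$ indexed by $\Sigma$. The operation $\psi^{M+1}$ acts on $G_i$ by
$(M+1)^i$ and preserves $A(S)$. So the image of $A(S)$ is graded, with pieces
$A_i\subset G_i$. Split $\Sigma$ into the three parts
\[
\Sigma_1=\{1\},\qquad\Sigma_2=\Omega\setminus\{1\},\qquad
\Sigma_3=\Sigma\setminus\Omega .
\]

In degree $i\ge1$ the equation $E=0$ reads
\begin{equation}\label{lin}
\ph(\tau)S_i(\tau)=\sum_{k\in P}m_kk^i\rho_k(\tau)\ph_i(\tau^k)
-S(\tau)\ph_i(\tau)+\cdots ,
\end{equation}
where the omitted terms involve only lower degrees of $\ph$ and $S$. Denote
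the displayed operator on $\ph_i$ by $N_i$. It is given by a numerical matrix
indexed by $\Sigma$, which is block triangular with respect to the order of
$\tau$. The diagonal blocks are of two kinds.
\begin{itemize}
\item Some $k\in P$ does not divide the order. For such $k$, the map
$\tau\mapsto\tau^k$ is a permutation $\pi_k$, and $\rho_k(\tau)\ne0$. For
large $i$ the largest such $k$ dominates and the block is invertible.
\item Every $k\in P$ divides the order. The block is diagonal with entries
$-S(\tau)$. By the choice of $P$, neither $\tau$ nor any $\tau^k$ lies in
$\Omega$.
\end{itemize}

The $m_k$ are now chosen so that {\it for $S=S_0$ all $N_i$ with $i\ge1$ are
invertible}. This is possible. Impose (\ref{m}) and $m_k\le2m_{k'}$ for all
$k,k'$. These vectors are Zariski dense, and among them the meaning of ``large
$i$'' is uniform. Only finitely many determinants remain, and each is a
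nonzero polynomial in the $m_k$. For the first kind, the top coefficient in
$m_k$ is $\prod\rho_k(\tau)\cdot\det(k^i\pi_k-1)\ne0$. For the second kind, at
most three of the $\rho_k(\tau)$ in $S_0(\tau)$ vanish.

At the identity put $\xi=\kappa_3/(\kappa\ph)$, where
$\kappa_3=\prod\log x_i$. This is an invariant power series with constant term
1, and it determines $\ph$. Let $J_n$ be the space of jets $\ph,S$ and numbers
$a,b$ such that
\begin{equation}\label{J}
\begin{array}{ll}
\ph(\tau)=1&\hbox{for }\tau\in\Sigma_1\cup\Sigma_3,\\
S=S_\ph+a+b\,\xi&\hbox{as jets at }\Sigma_1,\\
S=S_\ph&\hbox{as jets at }\Sigma_3 .
\end{array}
\end{equation}
The terms with $a$ and $b$ will be used to make $V$ positive. The space $J_n$
is an affine space over $\Q$. Its coordinates are $a$, $b$, the jet $\xi-1$,
the jet $\ph-1$ at $\Sigma_3$, and the jets of $\ph$ and $S$ at $\Sigma_2$.
All remaining data are polynomials in these coordinates.

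\begin{lemma}\label{codim}
For some $n\ge24$ there is an open set $U\subset J_n$, with complement of
codimension at least 2, such that $A_i=G_i$ for all $i\ge n$ whenever the jet
of $S$ comes from a point of $U$. Membership in $U$ depends only on the image
of $A(S)$ in $R/I_n$.
\end{lemma}

\begin{proof}
The method is the infinite codimension argument of singularity theory
\cite{TOUG}. By Noether's bound, $\bigoplus G_i$ is generated in degrees at
most 24. So every monomial of degree at least $2d+24$ is a product of two of
degree at least $d$. The condition $U_d$ that $A_i=G_i$ for all $i\ge d$ need
therefore only be checked for $i<2d+24$. It is an open condition on
$J_{2d+24}$.

Every complex point of any $J_{n}$ extends to one that satisfies some $U_d$.
To see this, restrict (\ref{lin}) to $\Sigma_1\cup\Sigma_3$. At $\Sigma_1$ the
coefficient of $\ph_i$ is now $\sum m_kk^3(k^i-1)-b$. The blocks of the second
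kind have entries $-S_0(\tau)\ne0$. So all blocks are invertible from some
degree $n'\ge n$ on. After extending the point to $J_{n'}$, one can therefore
prescribe all further Taylor terms of $S$ freely.

Represent the jet of $S$ as $Y+Y'+\eta$. Here $Y'$ lies in a fixed complement
of $I_{n'}$, the element $\eta\in H_{n'}$ is generic, and $Y$ has a polytope
large enough for Lemma \ref{fin}(i). By Lemma \ref{sep}(i) and (C), the
conductor vanishes only on $\Sigma$. It contains some $I_d$, so $U_d$ holds.

In particular some $U_d$ is nonempty. Choose a point on each hypersurface
component of its complement, and extend each of these points as above. For
large $d'$ the complement of $U_{d'}$ contains none of these hypersurfaces.
Take $U=U_{d'}$ and $n=2d'+24$.
\end{proof}

This $n$ is fixed from now on. Let $\delta$ be the minimum of
$\dim R/(A(S)+I_n)$ on $J_n$. It is attained on an open set.

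\begin{lemma}\label{gen}
For a generic jet $\ph$ with value 1 on $\Sigma_1\cup\Sigma_3$, the point of
$J_n$ with $S=S_\ph$ everywhere and $a=b=0$ has these properties.

(i) The sets $S(\Sigma_1)$, $S(\Sigma_2)$, $S(\Sigma_3)$ are disjoint.

(ii) The point lies in $U$, and $\dim R/(A(S)+I_n)=\delta$.

(iii) $B(\ph,S)$ maps onto the jets at $\Sigma_2$.
\end{lemma}

\begin{proof}
All conditions are open, so it suffices to satisfy each one somewhere.

For $\omega\in\Sigma_2$ one has
$S(\omega)=\sum m_kk^3\ph(\omega^k)/\ph(\omega)$. This has a pole along
$\ph(\omega)=0$, because $\omega^2$ or $\omega^3$ differs from
$\omega^{\pm1}$. The values of $S$ at points other than $\omega^{\pm1}$ have
no such pole. Further, $S_0(\tau)\ne S_0(1)$ for $\tau\notin\Omega$. So
generically $S$ separates each orbit in $\Omega$ from the rest of $\Sigma$.
This proves (i).

The same separation holds at a generic point of $J_n$, and on $\Sigma_3$ the
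values of $S$ are given by the same formula in both cases. So the same values
coincide in both cases. By the Jordan decomposition of the generators, the
image of $A(S)$ depends only on which values coincide and on the Taylor terms
of positive degree. By the choice of the $m_k$, equation (\ref{lin}) allows
the latter to be prescribed freely when the values of $\ph$ on $\Sigma_2$ are
generic. This proves (ii).

For (iii) one may treat each orbit $\omega^{\pm1}$ separately. At $\omega$ the
image of $A(S)$ contains all $S_i(\omega)$ and, through $\psi^\ell S$, all
$S_i(1)$. The Weyl invariants are generated by a linear form $v_1$, two
quadratic forms $v_2,v_2'$ and a cubic form $v_3$. If $\omega^2\ne1$,
prescribe
\[
S_1(\omega)=v_1,\quad S_2(\omega)=v_2,\quad S_2(1)=v_2',\quad
S_3(\omega)=v_3 .
\]
Then already $A(S)\ph$ maps onto the jets at $\omega$.

If $\omega^2=1$, the local ring is generated by $v_1^2,v_2,v_2',v_1v_3,v_3^2$.
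Let $S_2(1)$ and $S_2(\omega)$ complete the leading term $h_2$ of $h$ to a
basis of the quadratic invariants. Prescribe
\[
S_4(1)=v_1v_3,\quad S_4(\omega)=h_2^2,\quad S_6(1)=v_3^2 .
\]
Modulo these five elements the local ring is spanned by $\ph$ and $h$. Both
lie in the image of $B(\ph,S)$, since $2h=S\ph-L\ph$. Nakayama's lemma gives
(iii).
\end{proof}

Two rational combinations of the $\vt_k$ will be needed. By Vandermonde's
determinant there are $\Pi=\sum c_k\vt_k$ and $\Pi'=\sum c'_k\vt_{k\ell}$ with
\[
\sum c_kk^i=\delta_{i3},\qquad\sum c'_k(k\ell)^i=1\qquad(0\le i<n+3).
\]
The first gives $\Pi\ph=\xi\ph$ at $\Sigma_1$. Hence, on $J_n$,
\begin{equation}\label{err}
E=a\ph+b\,\Pi\ph\hbox{ at }\Sigma_1,\qquad E=0\hbox{ at }\Sigma_3
\end{equation}
as jets. The second gives $\Pi'h=h$ at $\Sigma_1$, and then at $\Sigma_2$,
because $h$ and the $\rho_k$ are $\Omega$-invariant. The jet of $\Pi'\chi$ at
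$\Sigma_2$ depends only on the jet of $\chi$ at $\Sigma_1$. So
\begin{equation}\label{transfer}
\chi=h\hbox{ at }\Sigma_1\quad\Longrightarrow\quad
\Pi'\chi=h\hbox{ at }\Sigma_2 .
\end{equation}

\section{A Formal Solution and its Stability}

Put $\hat R=R[[s]]$. The algebra $\hat R[1/s]$ is affinoid over $\Q((s))$. Its
geometric points are the points of $X$ with integral coordinates, with the same
tangent spaces. The Nullstellensatz holds for it \cite{BGR}, and so does (C).

Choose $\ph^*=1+s(\chi+\eta)$, where $\chi\in R$ vanishes on
$\Sigma_1\cup\Sigma_3$ and $\eta\in H_n$. Rational points are Zariski dense
over any extension field. So $\chi$ can be chosen to make Lemma \ref{gen}
apply over $\Q((s))$, and then $\eta$ can be chosen generic for Lemma
\ref{sep}(iii). All $\psi^j\ph^*$ are units of $\hat R$. Hence
\[
S^*=S_{\ph^*}\in\hat R,\qquad S^*\equiv S_0\pmod s ,
\]
is an exact solution of $E=0$. It is an infinite series and has to be replaced
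by a polynomial.

\begin{lemma}\label{stab}
There is $r\ge1$ with the following property. Let $\ph,S\in\hat R$ be
congruent to $\ph^*,S^*$ modulo $s^r$, and let their jets satisfy (\ref{J})
with $a,b\in s^r\Q[[s]]$. Then the three sets $S(\Sigma_i)$ are disjoint, and
$E/s$ lies in the $s$-adic closure of $B(\ph,S)$.
\end{lemma}

\begin{proof}
Write $\hat A,\hat B$ for the closures of $A(S),B(\ph,S)$, and
$\hat A^*,\hat B^*$ for those belonging to $\ph^*,S^*$.

By Lemma \ref{fin}(i) for $S_0$ and by completeness, $\hat R$ is finite over
the closed subalgebra generated by finitely many $\psi^jS^*$. Include all
$j\in P$ among them. By the choice of $\eta$ and by (C), the conductor in
$\hat R[1/s]$ vanishes only on $\Sigma$. Since the jet lies in $U$, it follows
that $\hat A^*$ contains a power of $s$ times $I_n\hat R$.

By Lemma \ref{gen}(ii) and (iii) there are therefore $c\ge0$ and
$e_1,\dots,e_\delta\in\hat R$ with
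\begin{equation}\label{span}
s^c\hat R\subset\hat A^*+\sum_{i=1}^\delta\Q[[s]]\,e_i,\qquad
s^c\hat R\subset\hat B^*+I'\hat R .
\end{equation}
Here $I'$ is the ideal of functions vanishing to order $n$ on $\Sigma_2$. Take
$r>2c$, and so large that the disjointness of Lemma \ref{gen}(i) is visible
modulo $s^r$.

One has $\hat A^*\subset\hat A+s^{c+1}\hat R$ and
$\hat B^*\subset\hat B+s^{c+1}\hat R$. Successive approximation shows that
(\ref{span}) also holds without the stars. So the $e_i$ span
$\hat R[1/s]/(\hat A+I_n\hat R)[1/s]$. This space has dimension at least
$\delta$, by the minimality of $\delta$. Thus the $e_i$ are independent in it,
and (\ref{span}) yields
\[
s^c\Big(\hat R\cap(\hat A+I_n\hat R)[1/s]\Big)\subset\hat A .
\]

Let $\iota_i\in R$ have jet 1 at $\Sigma_i$ and jet 0 at the other two parts.
Since the sets $S(\Sigma_i)$ are disjoint, these jets are polynomials in $S$
over $\Q((s))$. Hence $s^c\iota_i\in\hat A$, and also
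$s^cI_n\hat R\subset\hat A$.

Now $E\in s^r\hat R$. So $E$ agrees at $\Sigma_2$ with $s^{r-c}\beta$ for some
$\beta\in\hat B$. By (\ref{err}),
\[
E-\iota_1(a\ph+b\,\Pi\ph)-s^{r-c}\iota_2\beta\ \in\
s^{r-c}I_n\hat R=s^{r-c}I_n\hat R\,\ph .
\]
Therefore $E\in s^{r-2c}\hat B\subset s\hat B$.
\end{proof}

\section{A Polynomial Family with Positive Leading Term}

\begin{lemma}\label{pos}
Every selfconjugate representation $Y_1$ of $K$ is contained in a
selfconjugate representation $Y$ whose character vanishes to order $n$ on
$\Sigma\setminus\{1\}$.
\end{lemma}

\begin{proof}
Consider the jets at $\Sigma\setminus\{1\}$ of the characters $\chi+\bar\chi$
with $\chi$ irreducible. They span the real space of jets. Let $\mu$ be a
linear form which is nonnegative on all of them.

Take a nonzero, nonnegative, smooth class function on $K$ which is inversion
invariant and supported near 1. Its convolution square is $\sum c_\chi\chi$
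with rapidly decreasing $c_\chi=c_{\bar\chi}\ge0$. For small support it
vanishes near $\Sigma\setminus\{1\}$, and any given $c_\chi$ is positive. Then
$\sum c_\chi\,\mu(\chi+\bar\chi)=0$ forces $\mu=0$.

So these jets generate the whole space as a convex cone. The jet of $-Y_1$ is
a nonnegative combination of them, and the coefficients can be taken rational.
Add this combination to $Y_1$ and clear denominators.
\end{proof}

Let $C$ be a complement of $I_n$ in $R$, and let $S^{[r]}$ be the truncation
of $S^*$ below $s^r$. Let ${\cal L}\subset R$ be a finite dimensional space
containing $C$, $H_n$ and the coefficients of $\ph^*$ and $S^{[r]}$. Choose
$Y$ as in Lemma \ref{pos} so that
\begin{itemize}
\item it contains $Z$, a faithful representation, and every irreducible
representation that occurs in ${\cal L}$ or $\kappa{\cal L}$;
\item the exponents occurring in ${\cal L}$ lie in the interior of its Newton
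polytope.
\end{itemize}

Define a polynomial curve in $J_n$ as follows. Truncate the coordinates of the
point $(\ph^*,S^*,0,0)$ below $s^r$ and add $s^rv$, where $v$ is a rational
vector. Then add
\[
s^{r+1}\big(Y-Y(1)\big)\hbox{ to }\xi,\qquad
s^{g-r-1}\hbox{ to }b,\qquad s^gY(1)\hbox{ to }a .
\]
The jet of $\ph$, and all contributions to the jet of $S$ except $a+b\xi$,
have degrees in $s$ bounded independently of $g$ and $v$. Take $g$ larger than
this bound and than $2r+1$. Then $a+b\xi$ has leading term $s^gY$. So the jet
of $S$ on all of $\Sigma$ equals that of $s^gY$ plus terms of lower degree.

Since the complement of $U$ has codimension at least 2, a generic $v$ keeps
the curve in $U$ for all complex $s\ne0$. Realize the curve by the elements
\[
\ph=\ph^*+\ph_C+s^r\eta_1,\qquad S=S^{[r]}+s^gY+S_C+s^r\eta_2
\]
of $R[s]$. Here $\ph_C,S_C\in s^rC[s]$ are determined by the jets and have
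degree less than $g$. The elements $\eta_1,\eta_2\in H_n$ are rational and
generic for Lemma \ref{sep}(ii) and (i) respectively, with $s\ne0$ as the
further parameter. Put $A=A(S)$ and $B=B(\ph,S)$. By Lemma \ref{fin}(ii),
$R[s]$ is finite over the noetherian ring $A$.

\begin{lemma}\label{two}
(i) $I_n[s^{\pm1}]\subset B[1/s]$.

(ii) $(1+s\alpha)E\in sB$ for some $\alpha\in A$.
\end{lemma}

\begin{proof}
By the choice of $\eta_2$ and by (C), the conductor vanishes for $s\ne0$ only
on $\Sigma$. So $A[1/s]$ contains $I_{n'}[s^{\pm1}]$ for some $n'$. For
$i\ge n$ the graded piece $A_i[1/s]$ maps onto $G_i$ at every $s\ne0$, because
the curve stays in $U$. By Nakayama's lemma it equals $G_i[s^{\pm1}]$. Hence
$I_n[s^{\pm1}]\subset A[1/s]$.

The $\vt_k\ph$ have no common zero. Indeed $\ph=1$ for $s=0$ and on
$\Sigma_1\cup\Sigma_3$, while $\vt_\ell\ph=\ell^3$ on $\Sigma_2$. The choice
of $\eta_1$ covers all other points. So the $\vt_k\ph$ generate the unit ideal
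of $R[s]$. Every ideal of $R[s^{\pm1}]$ contained in $A[1/s]$ is then
contained in $B[1/s]$. This proves (i).

By Lemma \ref{stab}, the class of $E/s$ in the finite $A$-module $R[s]/B$ is
divisible by every power of $s$. Krull's intersection theorem gives (ii).
\end{proof}

\section{Integer Multiplicities}

Choose an integer $Q>0$ divisible by $8M$ and by the denominators in
$\ph,S,a,b,\Pi,\Pi'$. Write $\alpha$ and $(1+s\alpha)E/s$ in terms of $s$, the
$\psi^jS$ and the $\vt_k\ph$, and include the denominators of these
expressions too.

After enlarging $Q$, the ring $R_\Z[1/Q][s]$ is finite over the
$\Z[1/Q][s]$-algebra generated by finitely many $\psi^jS$. Its ideal
$(I_n\cap R_\Z[1/Q])[s]$ is a finitely generated module over this algebra.
Apply Lemma \ref{two}(i) to the generators and include the resulting
denominators in $Q$.

Now give $s$ the value $Q^p$ with $p$ large. Then $V=\frac12(S+\kappa\ph)$ is
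a virtual character, and by (\ref{m})
\begin{equation}\label{mod4}
V\equiv\tfrac12(S_0+\kappa)\equiv{\bf4}+h\pmod4 .
\end{equation}
The term $\frac12s^gY$ dominates all others. So $V$ is a true representation,
which is faithful and contains $Z$. The three sets $S(\Sigma_i)$ are disjoint,
since the differences of their elements are nonzero polynomials in $s$. Let
$A_\Z,B_\Z$ belong to this $V$. Lemma \ref{two} becomes
\begin{equation}\label{int}
I_n\cap R_\Z[1/Q]\subset B_\Z[1/Q],\qquad
(1+Q\alpha')\,\tfrac14E\in B_\Z\hbox{ for some }\alpha'\in A_\Z .
\end{equation}

The three ideals of $A_\Z[1/Q]$ that vanish on $\Sigma_1,\Sigma_2,\Sigma_3$
are pairwise comaximal. Otherwise there would be $\tau,\tau'$ in different
parts at which all elements of $A_\Z$ agree modulo a prime of
$\Z[e^{2\pi i/M}]$ not dividing $Q$. (One prime serves for both points, since
each part is Galois invariant.) In particular, the characteristic polynomials
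of $V\oplus\bar V$ at $\tau$ and $\tau'$ would agree modulo this prime. The
$M$-th roots of unity stay distinct there, so the eigenvalues would agree with
their multiplicities. This gives $S(\tau)=S(\tau')$, which is false.

By the Chinese remainder theorem there are $\alpha_i\in A_\Z[1/Q]$ with jet 1
at $\Sigma_i$ and jet 0 at the other parts. Put
\[
\chi_3=\tfrac12(S\ph-L\ph),\qquad
\chi_1=\chi_3-\tfrac12(a\ph+b\,\Pi\ph),\qquad \chi_2=\Pi'\chi_1 .
\]
These lie in $B_\Z[1/Q]$ and in $R_\Z[1/Q]$. By (\ref{err}) and
(\ref{transfer}), $\chi_i$ has the same jet as $h$ at $\Sigma_i$. So
$h-\sum\alpha_i\chi_i\in I_n$, and (\ref{int}) gives $h\in B_\Z[1/Q]$. Then
$\frac14E=\frac12(\chi_3-h)$ is carried into $B_\Z$ both by a power of $Q$ and
by $1+Q\alpha'$. These two elements generate the unit ideal of $A_\Z$. Hence
\[
\tfrac14E\in B_\Z .
\]

Choose a virtual representation $F_1$ with
$(F_1-\bar F_1)(V)=\frac14\kappa E$, and put $F=F_0-2F_1$. By (\ref{F0}),
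\[
(F-\bar F)(V)=\kappa h=f-\bar f .
\]
By (\ref{m}) and (\ref{mod4}), $F(V)\equiv\lambda^2({\bf4}+h)$ modulo 2. The
part of $\lambda^2({\bf4}+h)$ with halfinteger isospin is
$(z+z^{-1})(u_1+u_2+u_3-u_4^{-1})$, which has no component of hypercharge
zero. So every pseudoreal irreducible representation of $K$ occurs in $F(V)$
with even multiplicity.

Replace each negative summand of $F$ by the conjugate representation with a
positive sign. This changes neither $F-\bar F$ nor these parities. Now $F$ is
a true representation, and $F(V)$ is $f$ plus a real representation.

Finally, the cubic trace of $F$ is its anomaly coefficient times the cubic
trace of the defining representation. On the Lie algebra of $K$ the former
vanishes, because $\kappa h$ vanishes to order five. The latter does not
vanish there, by section 2. So $F$ is anomaly free. This proves Theorem 1.

\section{The Status of the Central Correlations}

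Any finite set of isospin-colour multiplets with rational hypercharges is a
representation of $K_q$ for a suitable multiple $q$ of 6. By Theorem 1 it
occurs in a unification with three generations. A colourless particle of
charge $\frac13$ or $\frac16$, or with a rational millicharge, would exclude
the models of \cite{GG,ANR}. It would not exclude a simple gauge group with
exactly the observed chiral fermions.

If $Z$ contains the trivial representation and the singlet $w$, then $K_q$
meets the centre of $\SU(N)$ trivially, and there are gauge bosons of charge
$1/q$. No central quotient of $\SU(N)$ then restores a correlation, in
contrast to $\SU(12)/\Z_2$ in \cite{ANR}. The group
$\pi_2(\SU(N)/K_q)=\pi_1K_q$ has index $q$ in $\pi_1\U(2\times3)$. So the
smallest topological magnetic charge can be any even number of Dirac units.

The results concern groups and representations. Scalar representations with
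little group exactly $K_q$ exist by \cite{MOST}, but no potential or Yukawa
sector has been constructed here. The proof gives no bound on $N$ or on the
size of $F$, and no claim of asymptotic freedom is made.

The odd degrees $q\ge3$, including $\U(2)\times\SU(3)$, are not decided. The
starting solution already violates the isospin correlation, and the
deformation does not restore it. The least $N$ for which the colour
correlation fails is also unknown. For three generations, any such example
needs fermions with more than two indices by \cite{ANR}. By Theorem 2, the
chiral part of its defining representation cannot fill $\SU(5)$-multiplets.

\begin{thebibliography}{99}
\bibitem{HUCK} J. Hucks, Phys. Rev. D 43 (1991) 2709.
\bibitem{SALL} H. Saller, {\it The central correlations of hypercharge,
isospin, colour and chirality in the standard model}, MPI-PhT/98-14 (1998).
\bibitem{TONG} D. Tong, {\it Line operators in the Standard Model}, JHEP 07
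(2017) 104, arXiv:1705.01853.
\bibitem{GG} H. Georgi and S. L. Glashow, Phys. Rev. Lett. 32 (1974) 438.
\bibitem{FON} R. M. Fonseca, {\it On the chirality of the SM and the fermion
content of GUTs}, Nucl. Phys. B 897 (2015) 757, arXiv:1504.03695.
\bibitem{ANR} P. Agrawal, M. Nee and M. Reig, {\it A new GUT},
arXiv:2611.24671.
\bibitem{KM} S. Koren and A. Martin, SciPost Phys. 18 (2025) 004,
arXiv:2406.17850.
\bibitem{ADHK} R. Alonso, D. Dimakou, Y. Ha and V. V. Khoze, {\it Charge
quantisation, monopoles and emergent symmetry in the Standard Model and its
embeddings}, arXiv:2507.01777.
\bibitem{AM} M. F. Atiyah and I. G. Macdonald, {\it Introduction to
Commutative Algebra}, Addison-Wesley (1969).
\bibitem{TOUG} J.-C. Tougeron, {\it Id\'eaux de fonctions diff\'erentiables},
Springer (1972).
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, {\it Non-Archimedean
Analysis}, Springer (1984).
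\bibitem{MOST} G. D. Mostow, Ann. of Math. 65 (1957) 432.
\end{thebibliography}

\end{document}
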